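\documentclass[reqno,12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\newcommand{\ip}[1]{\langle #1 \rangle}
\newcommand{\nrm}[1]{\| #1 \|}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\wh}{\widehat}

\begin{document}

\title[The Sharp Condition for Eventual Regularity]{Eventual Regularity of Leray--Hopf Solutions to Supercritical Active Scalar Equations: The Sharp Condition on the Dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dabkowski \cite{D} proved that a solution of the supercritical surface quasi-geostrophic equation which stays smooth long enough never becomes singular, and he allowed a general class of velocity operators. Using only the energy inequality, we show that every Leray--Hopf solution eventually becomes smooth, for all these operators and for any dissipation $m(\Lambda)$ with $\int^\infty d\rho/(\rho\, m(\rho))<\infty$. The proof also applies to the Navier--Stokes equations with any positive power of the Laplacian. Conversely, for supercritical diffusions we construct a linear operator in Dabkowski's class which produces singularities from smooth data, and which does so at arbitrarily late times if the integral diverges.
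\end{abstract}

\maketitle

\section{Introduction}

We work with real valued functions on $\T^d=(\R/2\pi\mathbb{Z})^d$, $d\geq 2$, and study the problem
\begin{equation}
\left\{ \begin{array}{l}
\theta_t + (u \cdot \nabla) \theta + \LL\theta=0,\qquad u=R\theta,\\
\theta(x,0)= \theta_0(x).
\end{array}\right. \label{eq}
\end{equation}
Here $R\theta$ is divergence free, $\Lambda=(-\Delta)^{1/2}$, and $\LL=m(\Lambda)$. Thus $\LL$ annihilates constants and multiplies the $n^{th}$ Fourier coefficient by $m(|n|)$ for $n\ne0$. We always assume that $m$ is positive, continuous and nondecreasing on $[1,\infty)$, and that $m(\rho)/\rho^2$ is nonincreasing. The surface quasi-geostrophic equation (SQG) is the case $d=2$, $R=\nabla^\perp\Lambda^{-1}$, $\LL=\Lambda^\al$.

The critical SQG, $\al=1$, is globally regular \cite{KNV,CV}. For $\al<1$ global regularity is open. Silvestre \cite{S} proved eventual regularity for $\al$ close to $1$. Dabkowski \cite{D} treated every $\al\in(0,1)$ and every divergence free operator, linear or not, such that
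\begin{equation}
\nrm{\nabla^k(Rf-Rg)}_p\leq C(k,p)\nrm{\nabla^k(f-g)}_p,\qquad \nrm{\nabla Rf}_\infty\leq C(\epsilon)\nrm{\nabla f}_{C^\epsilon} \label{dab}
\end{equation}
for all $k\geq0$, $1<p<\infty$ and $\epsilon>0$. His theorem gives a time $T(\al,\nrm{\theta_0}_\infty)$ such that a solution which is smooth on $[0,T]$ is smooth for all time. Other proofs for the SQG were found by Kiselev \cite{K} and by Coti Zelati and Vicol \cite{CZV}, who also obtained a time that tends to zero as $\al\to1$. Miao and Xue \cite{MX} treated stable-type L\'evy operators. Lazar and Xue \cite{LX} treated the singular velocities $\nabla^\perp\Lambda^{\beta-2}\theta$ when $\beta<1+\al$. These results rely on maximum principles and need dissipation of at least power strength. The weak solutions they cover are those obtained from a regularized equation.

Less is known without a maximum principle. For the Navier--Stokes equations in $\R^3$ with dissipation $\Lambda^\al$, Leray's argument \cite{L} gives eventual regularity down to $\al=5/3$; see Jiu and Wang \cite{JW}. Colombo and Haffter \cite{CH} reached $\al>3/2$ by partial regularity methods. They remark that the argument for the SQG does not appear to carry over.

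Our results need two definitions. We call $R$ \emph{admissible} if it maps $L^2$ into divergence free vector fields and
\begin{equation}
\nrm{Rf-Rg}_2\leq C_0\nrm{f-g}_2,\qquad \nrm{\nabla^kRf}_2\leq C_k\nrm{\nabla^kf}_2\quad(k\geq1). \label{adm}
\end{equation}
This follows from (\ref{dab}), whose second part forces $R0$ to be constant. A \emph{Leray--Hopf solution} is a distributional solution of (\ref{eq}), weakly continuous from $[0,\infty)$ to $L^2$, such that $\nrm{\theta(t)}_2\leq\nrm{\theta_0}_2$, $\LL^{1/2}\theta\in L^2_{t,x}$, and
\begin{equation}
\frac{d}{dt}\nrm{\theta}_2^2+2\nrm{\LL^{1/2}\theta}_2^2\leq0\quad\text{in }\mathcal D'(0,\infty). \label{energy}
\end{equation}
This is the usual strong energy inequality. If $m$ is unbounded, the Galerkin method gives such a solution for every $\theta_0\in L^2$. A solution is \emph{smooth} if it is $C^1$ in time with values in $C^\infty$. For linear $R$ it is then $C^\infty$ in $(x,t)$. We put $\sigma=1+d/2$.

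\begin{thm}\label{main}
Suppose that $R$ is admissible and
\begin{equation}
\int_1^\infty\frac{d\rho}{\rho\, m(\rho)}<\infty. \label{osgood}
\end{equation}
There is a constant $K$, depending only on $d$ and the constants in $(\ref{adm})$, such that every Leray--Hopf solution of $(\ref{eq})$ is smooth for $t>T$, where
\begin{equation}
T=\inf_{N\geq1}\Big\{\frac1{m(1)}\log_+\frac{K\nrm{\theta_0}_2N^\sigma}{m(N)}+K\int_N^\infty\frac{d\rho}{\rho\, m(\rho)}\Big\}. \label{time}
\end{equation}
In particular, a smooth solution on $[0,t]$ with $t>T$ extends to a global smooth solution.
\end{thm}

For $m(\rho)=\rho^\al$, the choice $N=\max\{1,(K\nrm{\theta_0}_2)^{-1/(\sigma-\al)}\}$ gives $T\leq C\nrm{\theta_0}_2^{\al/(\sigma-\al)}$ and $T\leq C\log(2+\nrm{\theta_0}_2)$. We record the main special case.

\begin{thm}[Eventual Regularity of Leray--Hopf Solutions to the SQG]
Let $0<\al<1$ and $\theta_0\in L^2(\T^2)$. Every Leray--Hopf solution of the SQG is $C^\infty$ for
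$$t>C(\al)\min\big\{\nrm{\theta_0}_2^{\al/(2-\al)},\ \log(2+\nrm{\theta_0}_2)\big\}.$$
\end{thm}

Theorem \ref{main} is sharp in three ways. We call $\LL$ a \emph{supercritical diffusion} if, for some positive measure $\nu$ and some $\gamma\in(0,1)$,
\begin{equation}
m(\rho)=\int_0^\infty(1-e^{-\tau\rho^2})\,d\nu(\tau),\qquad m(\lambda\rho)\leq C\lambda^\gamma m(\rho)\quad(\lambda,\rho\geq1). \label{diffusion}
\end{equation}
The operators $\Lambda^\al$, $0<\al<1$, are of this kind. So is the operator given by $d\nu=\tau^{-1}(\log\log\frac1\tau)^a\,d\tau$ on $(0,e^{-e})$, with $a\geq0$. Its symbol is comparable to $\log\rho\,(\log\log\rho)^a$ for large $\rho$, and satisfies (\ref{osgood}) exactly when $a>1$. The \emph{lifespan} of a smooth datum is the maximal time of existence of its smooth solution.

\begin{thm}[Sharpness]\label{sharp}
Let $\LL$ be a supercritical diffusion. There is a linear divergence free operator $R$, with $\nrm{\nabla^kRf}_p\leq C_k\nrm{\nabla^kf}_p$ for all $k\geq0$ and $1\leq p\leq\infty$, that has the following properties.
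\begin{enumerate}
\item[(i)] There are smooth data of arbitrarily small $L^\infty$ norm whose lifespan is finite.
\item[(ii)] If $(\ref{osgood})$ fails, there are smooth functions $\varphi$ of arbitrarily small $L^\infty$ norm, and numbers $a_k\in(0,1]$, such that the lifespans of $a_k\varphi$ are finite and tend to infinity.
\end{enumerate}
Moreover:
\begin{enumerate}
\item[(iii)] If $\LL=\Lambda^\al$ and $p>\al/(\sigma-\al)$, there is an operator with the same bounds for which smooth data of arbitrarily small $L^2$ norm have a finite lifespan larger than $\nrm{\theta_0}_2^p$.
\end{enumerate}
\end{thm}

These operators satisfy (\ref{dab}). Part (i) therefore shows that the waiting time in Dabkowski's theorem cannot be removed for any $\al<1$. By Theorem \ref{main} and part (ii), his conclusion holds for a supercritical diffusion and all operators (\ref{dab}) \emph{if and only if} (\ref{osgood}) holds. Part (iii) shows that the exponent $\al/(\sigma-\al)$ is optimal in this class.

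The proof of Theorem \ref{main} does not need $\theta$ to be a scalar or $R$ to have order zero. With Leray--Hopf solutions defined in the same way, we obtain

\begin{thm}\label{other}
Assume $(\ref{osgood})$. Every Leray--Hopf solution of either of the following equations is smooth after the time $(\ref{time})$, for a suitable $K$:
\begin{enumerate}
\item[(i)] the Navier--Stokes equations $u_t+(u\cdot\nabla)u+\nabla p+\LL u=0$, $\operatorname{div}u=0$, on $\T^d$, with $u_0$ in place of $\theta_0$;
\item[(ii)] equation $(\ref{eq})$ on $\T^2$ with $R=\nabla^\perp\Lambda^{\beta-2}$, $1<\beta<2$, with $\sigma=1+\beta$.
\end{enumerate}
On $\R^d$, with $\LL=\Lambda^\al$ and any $0<\al<2$, every Leray--Hopf solution of the Navier--Stokes equations is smooth for $t>C(d,\al)\nrm{u_0}_2^{\al/(1+d/2-\al)}$.
\end{thm}

Several ideas below come from earlier work. Pushing the scale of regularity to zero in finite time is the strategy of \cite{S,D,K,CZV}. We measure regularity by an $L^2$ quantity, the square of a Peetre $K$-functional, as in Tartar's nonlinear interpolation \cite{Tar}. Its weight resembles that of the $I$-method \cite{CKSTT}, and time dependent Fourier weights appear in \cite{FT}. On the side of singularities, Tao \cite{T} proved blow-up for inviscid equations of Euler and SQG type with a velocity law that is not translation invariant. Barriers for odd solutions in a hyperbolic flow were used in \cite{SVZ} for a prescribed drift and in \cite{KRYZ} for patches.

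\section{Splitting the Solution}

Let $\theta$ be a Leray--Hopf solution. Its mean $\bar\theta_0$ is conserved, and $R(\cdot+\bar\theta_0)$ satisfies (\ref{adm}) with the same constants as $R$. We may therefore assume that $\theta$ has mean zero. Then (\ref{energy}) and weak continuity give
\begin{equation}
\nrm{\theta(t)}_2\leq e^{-m(1)t}\nrm{\theta_0}_2\qquad(t\geq0). \label{decay}
\end{equation}
Fourier coefficients are normalized so that $\nrm{h}_2^2=\sum|\wh h(n)|^2$. Let $q$ be the least integer larger than $\sigma$.

\begin{defn}
For an integer $s\geq q$ and a number $N\geq1$, put
$$a(n)=\frac{1}{1+(|n|/N)^{2s}},\qquad w(n)=|n|^{2s}a(n)=N^{2s}(1-a(n)).$$
We write $\theta=f+g$, where $\wh f=a\wh\theta$, and define
$$E=E_{s,N}(\theta)=\sum_nw(n)|\wh\theta(n)|^2,\qquad \Gamma=\nrm{f}_2^{1-\sigma/q}\nrm{\Lambda^qf}_2^{\sigma/q}.$$
\end{defn}

Note that $f\in H^{2s}$ whenever $\theta\in L^2$. Comparing symbols gives
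\begin{equation}
\Lambda^{2s}f=N^{2s}g,\qquad E=\nrm{\Lambda^sf}_2^2+N^{2s}\nrm{g}_2^2=N^{2s}\big(\nrm{\theta}_2^2-\ip{\theta,f}\big). \label{identities}
\end{equation}
Also $w\leq\min(|n|,N)^{2s}$, and $w$ increases to $|n|^{2s}$ as $N\to\infty$. Thus $E$ is finite on $L^2$, and a bound for $E$ that is uniform in $N$ is a bound in $H^s$.

\begin{lem}[Flux]\label{flux}
For every mean zero $\theta\in L^2$,
$$N^{2s}\Big|\int\theta\,(R\theta\cdot\nabla)f\Big|\leq C_s\Gamma E,$$
where $C_s$ depends only on $s$, $d$ and the constants in $(\ref{adm})$.
\end{lem}

\begin{proof}
Since $R\theta$ is divergence free, $\int f(R\theta\cdot\nabla)f=0$. By (\ref{identities}),
$$N^{2s}\int\theta(R\theta\cdot\nabla)f=N^{2s}\int g\,\big((R\theta-Rf)\cdot\nabla\big)f+\int\Lambda^{2s}f\,(Rf\cdot\nabla)f.$$
By (\ref{adm}), the first term is at most $C_0\nrm{\nabla f}_\infty N^{2s}\nrm{g}_2^2$ in absolute value. For the second we use the classical commutator estimate for a divergence free field $v$ (see \cite[Chapter 3]{MB}),
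\begin{equation}
\Big|\int\Lambda^{2s}f\,(v\cdot\nabla)f\Big|\leq C_s\big(\nrm{\nabla v}_\infty\nrm{\Lambda^sf}_2+\nrm{\nabla f}_\infty\nrm{\Lambda^sv}_2\big)\nrm{\Lambda^sf}_2, \label{comm}
\end{equation}
with $v=Rf$. The whole expression is then at most $C_s(\nrm{\nabla f}_\infty+\nrm{\nabla Rf}_\infty)E$.

Finally, apply the inequality $\nrm{\nabla h}_\infty\leq C\nrm{h}_2^{1-\sigma/q}\nrm{\Lambda^qh}_2^{\sigma/q}$ to $h=f$ and to $h=Rf-R0$. Since $R0$ is constant, (\ref{adm}) gives $\nrm{\nabla f}_\infty+\nrm{\nabla Rf}_\infty\leq C\Gamma$.
\end{proof}

\section{Evolution of the Split Energy}

We now let $N$ increase with time, at a rate which the dissipation can absorb.

\begin{lem}[Moving Cutoff]\label{moving}
Let $N(t)\geq1$ solve
\begin{equation}
N'=\frac{1}{2s}N\,m(N) \label{ode}
\end{equation}
on an open interval in $(0,\infty)$, and let $E(t)=E_{s,N(t)}(\theta(t))$. Then, in the sense of distributions on this interval,
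\begin{equation}
E'+\sum_nm(|n|)w(n)|\wh\theta(n)|^2\leq2C_s\Gamma E. \label{evolve}
\end{equation}
\end{lem}

\begin{proof}
We have $u\theta\in L^\infty_tL^1_x$, $q-1>d/2$, and $m(\rho)\leq m(1)\rho^2$. So the equation shows that $\theta$ is Lipschitz in time with values in $H^{-q}$. Both $\sqrt a$ and its time derivative are $O(|n|^{-s})$, locally uniformly in $t$. Hence $\sqrt a\,\wh\theta$ is locally Lipschitz with values in $\ell^2$. It follows that $\ip{\theta,f}=\sum a|\wh\theta|^2$ is locally Lipschitz, and that
$$\frac{d}{dt}\ip{\theta,f}=\sum a_t|\wh\theta|^2-2\sum m\,a|\wh\theta|^2+2\int\theta(u\cdot\nabla)f$$
almost everywhere. We subtract this identity from (\ref{energy}) and use the last expression for $E$ in (\ref{identities}). This gives
\begin{equation}
E'\leq\sum(w_t-2m\,w)|\wh\theta|^2-2N^{2s}\int\theta(u\cdot\nabla)f. \label{raw}
\end{equation}
From $1/w=|n|^{-2s}+N^{-2s}$ and (\ref{ode}) we find
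$$w_t=(1-a)\,m(N)\,w\leq\min\{1,(|n|/N)^{2s}\}\,m(N)\,w\leq m(|n|)\,w.$$
The last step uses that $m$ is nondecreasing when $|n|\geq N$, and that $m(\rho)/\rho^2$ is nonincreasing when $|n|<N$. Now (\ref{evolve}) follows from (\ref{raw}) and the Flux Lemma.
\end{proof}

Condition (\ref{osgood}) says that the solution of (\ref{ode}) starting from $N_0$ reaches infinity after the finite time
$$\tau_s(N_0)=2s\int_{N_0}^\infty\frac{d\rho}{\rho\,m(\rho)}.$$

\section{The Proof of Theorem \ref{main}}

Let $C_q$ be the constant of the Flux Lemma for $s=q$, and put $K=\max\{16C_q,2q\}$. Fix $N_0\geq1$ and set
$$\ep=\frac{m(N_0)}{KN_0^\sigma},\qquad T_0=\frac1{m(1)}\log_+\frac{\nrm{\theta_0}_2}{\ep},\qquad T_1=T_0+\tau_q(N_0).$$
It suffices to show that $\theta$ is smooth for $t>T_1$. By (\ref{decay}), $\nrm{\theta(t)}_2\leq\ep$ for $t\geq T_0$.

We first bound the $H^q$ norm. Take any $t_0\geq T_0$. Apply the Moving Cutoff Lemma with $s=q$ and $N(t_0)=N_0$ on $(t_0,t_1)$, where $t_1=t_0+\tau_q(N_0)$. Put $Y=E/(\ep^2N_0^{2q})$. Since $w\leq N^{2q}$, the function $Y$ is bounded on $(t_0,t)$ for each $t<t_1$, and $\limsup_{t\downarrow t_0}Y\leq1$. Since $w\leq|n|^{2q}$, the modes with $|n|<N_0$ contribute at most $\ep^2N_0^{2q}$ to $E$. Therefore
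$$\sum m\,w|\wh\theta|^2\geq m(N_0)\big(E-\ep^2N_0^{2q}\big).$$
Moreover $\Gamma\leq\ep^{1-\sigma/q}E^{\sigma/2q}=\ep N_0^\sigma Y^{\sigma/2q}$. So (\ref{evolve}) becomes
\begin{equation}
Y'\leq m(N_0)\Big(1-Y+\tfrac18Y^{1+\sigma/2q}\Big). \label{Y}
\end{equation}
The right hand side is locally bounded. Hence $Y$ agrees almost everywhere with the sum of a locally Lipschitz function and a nonincreasing function, and this representative has no upward jumps. As $\sigma<q$, the right hand side of (\ref{Y}) is negative when $2\leq Y\leq3$. Thus $Y$ cannot cross the level $2$, and $Y\leq2$ almost everywhere on $(t_0,t_1)$.

Fix $M\geq1$. For $t$ close to $t_1$ we have $N(t)\geq M$, so $E_{q,M}(\theta(t))\leq2\ep^2N_0^{2q}$ for almost every such $t$. By weak continuity of $\theta$ and lower semicontinuity of $E_{q,M}$, the same bound holds at $t_1$. Letting $M\to\infty$ and recalling that $t_0\geq T_0$ was arbitrary, we obtain
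\begin{equation}
\nrm{\Lambda^q\theta(t)}_2^2\leq2\ep^2N_0^{2q}\qquad\text{for all }t\geq T_1. \label{Hq}
\end{equation}

Now take any integer $s\geq q$ and any $h>0$. Choose $N_1$ with $\tau_s(N_1)\leq h$. Given $t_1\geq T_1+h$, start (\ref{ode}) from $N_1$ at the time $t_1-\tau_s(N_1)$. Since $0\leq a\leq1$, (\ref{Hq}) bounds $\Gamma$ independently of $N$. So (\ref{evolve}) gives $E'\leq CE$, with $C$ independent of $t_1$. Gr\"onwall's inequality and the same passage to the limit give
$$\nrm{\Lambda^s\theta(t_1)}_2^2\leq e^{Ch}N_1^{2s}\ep^2.$$
Thus $\theta$ is bounded in every $H^s$ on $[T_1+h,\infty)$. By (\ref{adm}), interpolation and the equation, $\theta$, $u$ and $\theta_t$ are continuous there with values in every $H^s$. Hence $\theta$ is smooth for $t>T_1$.

For the last assertion, continue a smooth solution on $[0,t]$ by a Leray--Hopf solution with datum $\theta(t)$. The result is a Leray--Hopf solution on $[0,\infty)$, and it is smooth both on $[0,t]$ and on $(T,\infty)$. \qed

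\section{Construction of the Velocity Operator}

We turn to Theorem \ref{sharp}. The operator will be a sum of hyperbolic flows at dyadic scales. The strength of each flow is read from $\theta$ at a slightly finer scale, which makes the positive part of the reading dominate.

Let $\mu$ be a positive, continuous, nondecreasing function on $[1,\infty)$ such that, for some $\gamma\in(0,1)$,
\begin{equation}
\mu(\lambda\rho)\leq C\lambda^\gamma\mu(\rho)\qquad(\lambda,\rho\geq1). \label{mu}
\end{equation}
We will take $\mu=m$ for parts (i) and (ii), and $\mu(\rho)=\rho^\gamma$ for part (iii). Unless stated otherwise, constants in this section and the next two depend only on $d$, $\mu$, $\gamma$ and the number of derivatives involved. Put
$$\delta=\frac{1-\gamma}{d+1},\qquad\omega=\frac{\delta(1-\gamma)}2,\qquad\zeta=\frac{\omega}{1+\delta}.$$

Fix a smooth radial function $\chi$ on $\R^d$, equal to $1$ for $|x|\leq1/3$ and to $0$ for $|x|\geq1$, with $-1\leq x\cdot\nabla\chi\leq0$. It exists because $\log3>1$. The functions $\chi_i=\chi+x_i\partial_i\chi$ satisfy $|\chi_i|\leq1$, and they equal $1$ for $|x|\leq1/3$. For $j\geq0$ define, on $[-\pi,\pi]^d$,
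$$V_j(x)=\big(x_1\chi_2(2^jx),\ -x_2\chi_1(2^jx),\ 0,\dots,0\big).$$
This field has the stream function $x_1x_2\chi(2^jx)$, so it is divergence free. Let $S_j$ be the Fourier multiplier with symbol $\chi(2^{-j}n)$, and put
$$b_j=2^{-j(1+\omega)}\mu(2^j),\qquad\tau_j=2^{-2j(1+\delta)}.$$
The operator is
\begin{equation}
Rf=\sum_{j\geq0}c_j(f)V_j,\qquad c_j(f)=b_j\,\partial_2\big[e^{\tau_j\Delta}(1-S_j)f\big](0). \label{R}
\end{equation}

\begin{lem}[Boundedness]\label{bounded}
For all $k\geq0$ and $1\leq p\leq\infty$,
$$|c_j(f)|\,\nrm{\nabla^kV_j}_p\leq C_k2^{-j\omega}\nrm{\nabla^kf}_p.$$
In particular, $\nrm{\nabla^kRf}_p\leq C_k\nrm{\nabla^kf}_p$.
\end{lem}

\begin{proof}
The heat kernel bound, the vanishing moments of the kernel of $S_j$, and scaling give, respectively,
\begin{gather*}
\nrm{\partial_2e^{\tau_j\Delta}h}_\infty\leq C2^{j(1+\delta)(1+d/p)}\nrm{h}_p,\qquad\nrm{(1-S_j)f}_p\leq C_k2^{-jk}\nrm{\nabla^kf}_p,\\
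\nrm{\nabla^kV_j}_p\leq C_k2^{j(k-1-d/p)}.
\end{gather*}
So the left hand side is at most $C_kb_j2^{j\delta(1+d)}\nrm{\nabla^kf}_p$. Now use $\mu(2^j)\leq C2^{j\gamma}$ and $\delta(1+d)=1-\gamma$.
\end{proof}

We recall the local theory for (\ref{eq}) with this $R$. The usual energy method \cite[Chapter 3]{MB}, based on (\ref{comm}) and Lemma \ref{bounded}, gives a unique smooth solution on a maximal interval $[0,T^*)$ for each smooth datum. The lifespan $T^*$ is lower semicontinuous in the datum, for the $C^\infty$ topology. For $t<T^*$, the solution depends continuously on the datum as an element of $C([0,t];C^1)$. We also have
$$\frac{d}{dt}\nrm{\Lambda^s\theta}_2^2\leq\big(C_s\nrm{\nabla\theta}_\infty-2m(1)\big)\nrm{\Lambda^s\theta}_2^2.$$
Hence the solution continues as long as $\nrm{\nabla\theta}_\infty$ is bounded, and $T^*=\infty$ for data that are sufficiently small in $H^q$.

The total strain is the continuous function
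$$\kappa(t)=\sum_j|c_j(\theta(t))|.$$
We have $\nrm{\nabla u}_\infty\leq C\kappa$, and Lemma \ref{bounded} gives $\kappa\leq C\nrm{\nabla\theta}_\infty$. By (\ref{diffusion}), $\LL=\int(1-e^{\tau\Delta})\,d\nu(\tau)$ obeys the maximum principle. Thus $\nrm{\theta(t)}_\infty\leq\nrm{\theta_0}_\infty$ and $\nrm{\nabla\theta(t)}_\infty\leq\nrm{\nabla\theta_0}_\infty\exp(C\int_0^t\kappa)$. Consequently
\begin{equation}
T^*\geq\frac{c}{\nrm{\nabla\theta_0}_\infty},\qquad\text{and}\qquad\int_0^{T^*}\kappa\,dt=\infty\ \text{ if }T^*<\infty. \label{bkm}
\end{equation}

\section{Upper and Lower Barriers}

For $A>0$ and $0<r_0\leq r_1:=1/(3\sqrt d)$, consider the datum
\begin{equation}
\theta_0(x)=\pi A\,\frac{x_2}{r_0}\,\chi\Big(\frac{r_1x}{r_0}\Big). \label{data}
\end{equation}
It is supported in the unit ball. Let $B>0$ be a number such that
\begin{equation}
m(\rho)\leq B\mu(\rho)\qquad\text{for }\rho\geq1/r_0. \label{B}
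\end{equation}
The constants below do not depend on $A$, $B$ or $r_0$. On $[0,T^*)$ define
$$r(t)=r_0\exp\Big(-\int_0^t\kappa\Big),\qquad G(t)=\exp\Big(-C_*(A+B)\int_0^t\mu(1/r)\Big),$$
where the constant $C_*$ is chosen in the next proof.

\begin{lem}[Strain]\label{strain}
If $C_*$ is large enough, then for $0\leq t<T^*$,
\begin{equation}
\kappa\geq A\,\mu(1/r)\,\big(c\,G\,r^{-\zeta}-C\big). \label{kappa}
\end{equation}
\end{lem}

\begin{proof}
The second component of $u$ is odd in $x_2$, and the others are even. By uniqueness for the linear equation with drift $u$, the solution stays odd in $x_2$. On such functions $e^{\tau\Delta}$ acts as the Dirichlet heat semigroup of the strip $\Omega=\{0<x_2<\pi\}$. This semigroup preserves positivity and does not increase the supremum. So if an odd function $z$ attains a negative minimum over $\Omega$ at a point near which it is smooth, then $\LL z\leq0$ at that point.

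This yields a comparison principle. Let $z$ be continuous, odd in $x_2$, and nonnegative in $\Omega$ at $t=0$. Suppose that wherever $z<0$ in $\Omega$, it is $C^1$ in time and smooth in space, and $(\partial_t+u\cdot\nabla+\LL)z\geq0$. Then $z\geq0$ in $\Omega$. Indeed, at a negative minimum of $e^{-t}z$ over $\overline\Omega\times[0,t_1]$ we would have $z_t<0$, $\nabla z=0$ and $\LL z\leq0$.

\emph{The upper barrier.} The velocity is supported in the unit ball, and $|u_2|\leq\kappa|x_2|$. Since $x_2\cos x_2\leq\sin x_2$ on $(0,1)$, the function $r^{-1}\sin x_2$ is a supersolution in $\Omega$. Therefore
\begin{equation}
0\leq\theta\leq CA\min\{1,r^{-1}\sin x_2\}\qquad\text{in }\Omega. \label{upper}
\end{equation}
The same bounds hold for $e^{\tau\Delta}\theta$. Write $c_j=c_j(\theta)=P_j-Q_j$, where
$$P_j=b_j\,\partial_2e^{\tau_j\Delta}\theta(0),\qquad Q_j=b_j\,\partial_2S_je^{\tau_j\Delta}\theta(0).$$
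By (\ref{upper}), $0\leq P_j\leq CAb_j/r$. The operator $S_j$ is convolution on $\R^d$ with a kernel $k_j$ such that $\int|\partial_2k_j|\leq C2^j$ and $\int|y_2\partial_2k_j|\leq C$. So (\ref{upper}) also gives $|Q_j|\leq CAb_j\min\{2^j,1/r\}$. By monotonicity when $2^j\leq1/r$, and by (\ref{mu}) otherwise,
$$b_j\min\{2^j,1/r\}\leq C2^{-j\omega}\mu(1/r).$$
Summing over $j$, we obtain
\begin{equation}
\mathcal E:=\sum_j|Q_j|+\sum_{2^jr>r_1}P_j\leq CA\,\mu(1/r). \label{error}
\end{equation}

\emph{The lower barrier.} Let $D(t)$ be the box where $0<x_2<r$ and $|x_i|<r$ for $i\ne2$. Put $\xi_2=\pi x_2/r$, and $\xi_i=\pi x_i/(2r)$ for $i\neq2$. Define
$$\Theta=AG\sin\xi_2\prod_{i\ne2}\cos\xi_i\quad\text{in }D,\qquad\Theta=0\quad\text{in }\Omega\setminus D,$$
and extend $\Theta$ to be odd in $x_2$. At $t=0$ we have $\Theta\leq\pi Ax_2/r_0=\theta_0$ in $D$.

At each time, $\Theta$ is the first Dirichlet eigenfunction of $D$, with eigenvalue $\lambda^2/r^2$, where $\lambda^2=\pi^2(d+3)/4$. The Dirichlet heat kernel of $\Omega$ dominates that of $D$, so
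\begin{equation}
e^{\tau\Delta}\Theta\geq e^{-\lambda^2\tau/r^2}\Theta\qquad\text{in }\Omega. \label{eigen}
\end{equation}
Integrating against $\nu$ and using (\ref{B}), we get in $D$
\begin{equation}
\LL\Theta\leq m(\lambda/r)\Theta\leq\lambda^2B\,\mu(1/r)\,\Theta. \label{Ltheta}
\end{equation}

Next we estimate the transport term. Since $r'=-\kappa r$, in $D$ we have
\begin{equation}
\frac{\Theta_t+u\cdot\nabla\Theta}{\Theta}=\frac{G'}G+\Big(\kappa+\frac{u_2}{x_2}\Big)\xi_2\cot\xi_2-\sum_{i\neq2}\Big(\kappa+\frac{u_i}{x_i}\Big)\xi_i\tan\xi_i. \label{transport}
\end{equation}
The quotients $u_i/x_i$ are smooth, and $|u_i/x_i|\leq\kappa$. So every term of the last sum is nonnegative. Further,
$$\kappa+\frac{u_2}{x_2}=\sum_j\big(|c_j|-c_j\chi_1(2^jx)\big).$$
If $2^jr\leq r_1$, then $\chi_1(2^jx)=1$ in $D$, and the $j^{th}$ term is at most $2|Q_j|$ because $P_j\geq0$. Each of the other terms is at most $2P_j+2|Q_j|$. Hence $0\leq\kappa+u_2/x_2\leq2\mathcal E$. Since $\xi\cot\xi\leq1$ on $(0,\pi)$, (\ref{error}), (\ref{Ltheta}) and (\ref{transport}) give
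$$(\partial_t+u\cdot\nabla+\LL)\Theta\leq(C-C_*)(A+B)\,\mu(1/r)\,\Theta\leq0\qquad\text{in }D,$$
once $C_*$ is large. As $\theta\geq0$ in $\Omega$, the difference $\theta-\Theta$ can be negative there only in $D$. The comparison principle shows that $\theta\geq\Theta$ in $\Omega$.

\emph{The strain.} Put $\rho=1/r>1$, and let $j$ be the least integer with $2^{j(1+\delta)}\geq\rho$. Then $\tau_j\leq r^2$, so (\ref{eigen}) gives $e^{\tau_j\Delta}\theta\geq e^{-\lambda^2}\Theta$ in $\Omega$. Both sides vanish at the origin. Comparing their $x_2$ derivatives there, we find
$$P_j\geq cAG\,b_j\rho.$$
By the choice of $j$ we have $2^j\leq2\rho$ and $\rho/2^j\geq c2^{j\delta}$. The first inequality, with (\ref{mu}) and monotonicity, gives $\mu(2^j)\geq c(2^j/\rho)^\gamma\mu(\rho)$. Therefore
$$b_j\rho\geq c\,2^{-j\omega}(\rho/2^j)^{1-\gamma}\mu(\rho)\geq c\,2^{j\omega}\mu(\rho)\geq c\,\rho^\zeta\mu(\rho).$$
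Now (\ref{kappa}) follows from $\kappa\geq P_j-|Q_j|$ and (\ref{error}).
\end{proof}

\section{The Proof of Theorem \ref{sharp}}

Let $H=Gr^{-\zeta}$. This is a $C^1$ function on $[0,T^*)$ with $H(0)=r_0^{-\zeta}$. By the Strain Lemma,
$$\frac{H'}{H}=\zeta\kappa-C_*(A+B)\mu(1/r)\geq A\mu(1/r)\big(cH-C(1+B/A)\big).$$
So there is a constant $H_*$ with the following property. If
\begin{equation}
H(t)>H_*(1+B/A)\quad\text{for some }t<T^*, \label{trigger}
\end{equation}
then $H'\geq cAH^2$ from that time on. Since $H$ is finite on $[0,T^*)$, we conclude that (\ref{trigger}) implies $T^*<\infty$.

\emph{Part (i).} Take $\mu=m$ and $B=1$. Given $A_0>0$, choose $r_0$ so small that $r_0^{-\zeta}>H_*(1+1/A_0)$. The datum (\ref{data}) with $A=A_0$ satisfies (\ref{trigger}) at $t=0$, and its $L^\infty$ norm is at most $CA_0$.

\emph{Part (ii).} Keep $R$, $A_0$ and $r_0$ as in part (i), and let $A$ vary. Let $\mathcal B$ be the set of $A>0$ for which the lifespan $T^*(A)$ is finite. It contains $A_0$, and it omits all sufficiently small $A$.

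We claim that every $A\in\mathcal B$ satisfies (\ref{trigger}). Otherwise $H$ is bounded above on $[0,T^*)$. For $y=\log(1/r)$, the definition of $H$ then gives
$$y(t)\leq Z(t):=C+C\int_0^tm(e^{y})\,dt',$$
with $C$ now depending on $A$. Hence $Z'\leq Cm(e^Z)$. The failure of (\ref{osgood}) means that $\int^\infty dZ/m(e^Z)=\infty$, so $Z$ is bounded on the finite interval $[0,T^*)$. But $y=\log(1/r_0)+\int_0^t\kappa$ is unbounded by (\ref{bkm}). This proves the claim.

Condition (\ref{trigger}) is a strict inequality at one time before $T^*$. By continuous dependence it persists for nearby values of $A$. Thus $\mathcal B$ is open. It follows that $A_*=\inf\mathcal B>0$ does not belong to $\mathcal B$, that is, $T^*(A_*)=\infty$. Take $A_k\in\mathcal B\cap(0,A_0]$ converging to $A_*$. The lifespans $T^*(A_k)$ are finite, and they tend to infinity by lower semicontinuity. This proves (ii), where $\varphi$ is the datum with $A=A_0$ and $a_k=A_k/A_0$.

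\emph{Part (iii).} Choose $\gamma\in(\al,1)$ so close to $1$ that
$$p_\gamma:=\frac{1-\gamma+\al}{d/2+\gamma-\al}<p.$$
Take $\mu(\rho)=\rho^\gamma$ and $A=B=r_0^{\gamma-\al}$, so that (\ref{B}) holds. For all small $r_0$ we have $r_0^{-\zeta}>2H_*$, and the lifespan is finite. On the other hand, $\nrm{\theta_0}_2=c\,r_0^{d/2+\gamma-\al}$, and (\ref{bkm}) gives
$$T^*\geq cr_0/A=c\,r_0^{1-\gamma+\al}\geq c\nrm{\theta_0}_2^{p_\gamma}.$$
This exceeds $\nrm{\theta_0}_2^p$ when $r_0$ is small. \qed

\section{The Proof of Theorem \ref{other}}

The proof of Theorem \ref{main} used the nonlinearity only through the bound $\theta_t\in L^\infty_tH^{-q}$ and the Flux Lemma. We check these for each equation.

\emph{The Navier--Stokes equations.} Let $\theta=u-\bar u_0$, where $\bar u_0$ is the mean, and let $R\theta=\theta+\bar u_0$. The field $f$ is divergence free, so the pressure disappears when the equation is tested with $f$. The proofs of Lemmas \ref{flux} and \ref{moving} then apply word for word to the vector $\theta$.

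On $\R^d$ we take $\theta=u$ and replace Fourier series by integrals. With $m(\rho)=\rho^\al$, both lemmas hold for every $N>0$. The decay (\ref{decay}) is lost, but it is no longer needed. Indeed, we may choose $N_0>0$ with $K\nrm{u_0}_2N_0^\sigma=N_0^\al$. Then $\ep=\nrm{u_0}_2$, we can take $T_0=0$, and $T_1=(2q/\al)(K\nrm{u_0}_2)^{\al/(\sigma-\al)}$.

\emph{Singular velocities.} Here $\sigma=1+\beta$ and $q=3$. We use the cancellation due to the odd symbol of $R$, as in \cite{CCCGW}. For smooth mean zero $\theta$, symmetrization shows that $\mathcal N(\theta,\phi):=\int\theta(R\theta\cdot\nabla)\phi$ is a constant multiple of
$$\sum_{k+l+n=0}(k\times n)\big(|k|^{\beta-2}-|l|^{\beta-2}\big)\wh\theta(k)\wh\theta(l)\wh\phi(n).$$
The symbol is $O(|n|^\beta)$. When $|n|\leq|k|/2$ this follows from the mean value theorem. Otherwise $|k|,|l|\leq3|n|$, and we use $|k\times n|\leq|n|\min\{|k|,|l|\}$. Hence
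\begin{equation}
|\mathcal N(\theta,\phi)|\leq C\nrm{\theta}_2^2\,[\phi],\qquad[\phi]:=\sum_n|n|^\beta|\wh\phi(n)|\leq C\nrm{\phi}_2^{1-\sigma/3}\nrm{\Lambda^3\phi}_2^{\sigma/3}. \label{N}
\end{equation}
So $\mathcal N$ extends continuously to $\theta\in L^2$. This extension defines weak solutions, and it shows that $\theta_t\in L^\infty_tH^{-3}$.

By density and (\ref{identities}),
$$N^{2s}\mathcal N(\theta,f)=N^{2s}\mathcal N(g,f)+\int\Lambda^{2s}f\,(Rf\cdot\nabla)f.$$
By (\ref{N}), the first term is at most $C\Gamma N^{2s}\nrm{g}_2^2$ in absolute value. The second is a constant multiple of
$$\sum_{k+l+n=0}(k\times l)|k|^{\beta-2}|n|^{2s}\wh f(k)\wh f(l)\wh f(n).$$
When $k+l+n=0$, the product $k\times l$ changes sign under every transposition of $k,l,n$. So, up to a constant, the symbol may be replaced by the symmetric expression
$$(k\times l)\det\begin{pmatrix}1&1&1\\|k|^{\beta-2}&|l|^{\beta-2}&|n|^{\beta-2}\\|k|^{2s}&|l|^{2s}&|n|^{2s}\end{pmatrix}.$$
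Suppose that $|n|\leq|k|\leq|l|$, so that $|l|-|k|\leq|n|$. Subtracting the first column from the other two, we bound this expression by
$$C|n||k|\big(|n||k|^{\beta-3+2s}+|n|^{\beta-1}|k|^{2s-1}\big)\leq C|n|^\beta|k|^s|l|^s.$$
The second term is therefore at most $C[f]\,\nrm{\Lambda^sf}_2^2\leq C\Gamma\nrm{\Lambda^sf}_2^2$ in absolute value. This proves the Flux Lemma in the present case, and Theorem \ref{other} follows. \qed

\section{Concluding Remarks}

On the torus, limits of the equation regularized by $\epsilon\Delta\theta$ are Leray--Hopf solutions. Theorem \ref{main} thus covers the viscosity solutions discussed in \cite{D}, with data merely in $L^2$. The time (\ref{time}) is measured in $L^2$, and it does not replace the bound of \cite{CZV} in terms of $\nrm{\theta_0}_\infty$, which is better for $\al$ near $1$.

Theorem \ref{sharp} concerns the class (\ref{dab}), and the operator (\ref{R}) is not translation invariant. We do not decide whether the supercritical SQG itself can blow up, or whether (\ref{osgood}) is necessary for that particular equation. Theorem \ref{sharp} does show that a proof of global regularity must use more about the Riesz transforms than incompressibility and the bounds (\ref{dab}). Finally, when (\ref{osgood}) fails we have shown that no waiting time works for all data in a bounded subset of $C^\infty$. We have not constructed a single weak solution that is singular at arbitrarily late times.

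\end{document}
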